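\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}\newcommand{\Cc}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\M}{\mathcal M}
\newcommand{\fJ}{\mathfrak J}\newcommand{\ii}{\mathbf i}\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}\newcommand{\om}{\omega}\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}\newcommand{\al}{\alpha}
\newcommand{\uN}{\underline N}\newcommand{\oN}{\overline N}
\newcommand{\br}[1]{\langle #1\rangle}
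\DeclareMathOperator{\meas}{meas}\DeclareMathOperator{\diag}{diag}

\title{KAM for the nonlinear beam equation with a prescribed mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small solutions of the beam equation
$$u_{tt}+\Delta^2u+mu+\p_uG(x,u)=0,\qquad x\in\T^d,\quad G=u^4+O(u^5).$$
Eliasson, Gr\'ebert and Kuksin proved that, for $m\in[1,2]$ outside a non-explicit null set, the linear tori carried by any admissible set of modes persist for a set of actions of positive density. We find the exact set of exceptional masses. In $(0,2]$ it consists of one explicit sequence of rationals and at most three more rationals; for $d=1$ it is the single point $9/7$. For all other masses in $(0,2]$, and for every irrational $m>0$, the tori of every admissible set persist with density one and are reducible. At each exceptional mass, persistence fails for an admissible set of at most three modes.
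\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The beam equation and its mass}
We are concerned with small quasi-periodic solutions of
\begin{equation}\label{beam}
u_{tt}+\Delta^2u+mu+g(x,u)=0,\qquad x\in\T^d=\R^d/(2\pi\Z)^d .
\end{equation}
Here $m>0$, $g=\p_uG$, and $G(x,u)=u^4+O(u^5)$ is real analytic near $\T^d\times\{0\}$. The linear frequencies are $\la_b=\sqrt{|b|^4+m}$, $b\in\Z^d$.

KAM theorems for PDEs may be sorted by the origin of their non-resonance conditions.

a) The equation contains a vector parameter or a generic potential. See \cite{K} for $d=1$ and \cite{B,EK,BB} for $d\ge2$.

b) The only parameter is the mass, and a null set of masses is discarded. This was done in \cite{BK} for the one-dimensional Klein--Gordon equation. For \eqref{beam} it was done by Geng and You \cite{GY}, for $g=g(u)$ and special sets of modes, and by Eliasson, Gr\'ebert and Kuksin \cite{EGK} for general $g$.

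c) The equation is fixed. For $d=1$ see \cite{KP}, and \cite{P}, where the wave equation with any positive mass is treated under a restriction on the modes. For $d\ge2$ see \cite{PP,W}, which treat NLS with generic sets of modes.

The work closest to ours is \cite{EGK}. Its null set is defined by Diophantine conditions of all orders, so its theorems do not tell whether they apply to a given equation, for instance to the one with $m=1$. Our aim is to move \eqref{beam} from b) to c), and to find the masses for which this cannot be done.

\subsection{Invariant tori and admissible sets}
Following \cite{EGK}, a set $\A=\{a_1,\dots,a_n\}\subset\Z^d$ is \emph{admissible} if the norms $|a_j|$ are distinct. Put $\om_j=\la_{a_j}$. The linear torus with actions $I\in\R^n_+=(0,\infty)^n$ is
$$u_I(\theta,x)=\sum_j\Big(\frac{2I_j}{(2\pi)^d\om_j}\Big)^{1/2}\cos(\theta_j+a_j\cdot x),\qquad\theta\in\T^n .$$
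A Borel set $\fJ\subset\R^n_+$ has \emph{density one} if its relative measure in $\{I\in\R^n_+:|I|<\nu\}$ tends to $1$ as $\nu\to0$. It has \emph{positive density} if the lower limit is positive. The main theorems of \cite{EGK} say that for almost every $m\in[1,2]$ the tori $u_I$ persist for a set of $I$ of positive density if $\A$ is admissible, and of density one if $\A$ satisfies a further condition called strong admissibility.

The frequencies of the perturbed tori will be given by the matrix\footnote{The arXiv version of \cite{EGK} has $4-3\delta_{ij}$ in place of $2-\delta_{ij}$. Our value is computed in Section~\ref{sNF1}. We use no formula from \cite{EGK}.}
$$M_{ij}=3(2\pi)^{-d}(2-\delta_{ij})/(\om_i\om_j).$$
To describe their stability, let
$$F_q=\{(\s,j):\ \s=\pm1,\ |q+\s a_j|=|a_j|\},\qquad q\in\Z^d.$$
Only finitely many $F_q$ are non-empty. If $q\ne0$, each $j$ occurs in $F_q$ with at most one sign $\s_j$, and we set
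\begin{equation}\label{Pq}
P_q(\mu)=\prod_{j}(\mu+y_j)\cdot\Big(1-\sum_{j}\frac{2y_j}{\mu+y_j}\Big),
\end{equation}
where $j$ runs over the indices occurring in $F_q$. We call $I$ \emph{elliptic} if, for $y_j=\s_jI_j/\om_j^2$, all roots of all $P_q$, $q\ne0$, are real.

\subsection{Resonant masses}
\begin{definition}
A resonance is a quadruple $(\s_i,b_i)\in\{\pm1\}\times\Z^d$, $1\le i\le4$, with
$$\sum\s_ib_i=0,\qquad\sum\s_i\la_{b_i}=0 .$$
It is trivial if the terms of the second sum cancel in pairs. We denote by $\Cc$ the set of $m>0$ which have a non-trivial resonance, and by $\Cc_r(\A)$ the set of those which have one with $b_1,\dots,b_r\in\A$ (repetitions are allowed).
\end{definition}
Thus $\Cc_3(\A)\subset\Cc_2(\A)\subset\Cc$.

\begin{theorem}\label{tC}
i) Every $m\in\Cc$ is rational.

ii) The set $\Cc\cap(0,2]$ consists of the numbers
$$m_N=\frac{16(N+1)^2(N+2)^2}{(3N+4)(3N+5)(N^2+3N+4)},\qquad N=1+|c|^2,\quad c\in\Z^{d-1},$$
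together with $2$ if $d\ge2$, $\frac{25}{14}$ if $d\ge3$, and $\frac{64}{33}$ if $d\ge4$.

iii) If $m\in\Cc$ and $2m\notin\{7,8,9,\dots\}$, then $m\in\Cc_3(\A)$ for an admissible set $\A$ of at most three points.
\end{theorem}
The numbers $m_N$ increase from $m_1=9/7$ to the limit $16/9$.

\subsection{Small amplitude solutions}
\begin{theorem}\label{tMain}
Let $\A$ be admissible and let $m>0$, $m\notin\Cc_2(\A)$. Let $s_0>d/2$ and $0<\aleph<1/4$. Then there are a set $\fJ\subset\R^n_+$ of density one and real analytic maps $u'_I:\T^n\to H^{s_0}(\T^d)$, $I\in\fJ$, satisfying
\begin{equation}\label{close}
\sup_\theta\|u'_I(\theta)-u_I(\theta)\|_{H^{s_0}}\le|I|^{1-\aleph},
\end{equation}
with the following properties.

i) For every $\theta$, the curve $u'_I(\theta+t(\om+MI))$ solves \eqref{beam}.

ii) The set $\fJ$ is a locally finite disjoint union of compact subsets of $\R^n_+$, and on each of them $u'_I$ is Whitney $C^1$ in $I$.

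iii) The equation linearised at this solution is reducible. Namely, a bounded and boundedly invertible complex-linear change of variables in $H^{s_0}\times H^{s_0-2}$, analytic on $\T^n$, brings it to the form $\dot w=\ii Aw$, where $A$ is the direct sum of a finite matrix and a self-adjoint operator.

iv) If $I\in\fJ$ is not elliptic, the linearised equation has exponentially growing solutions. If $I\in\fJ$ is elliptic and $m$ is irrational, all its solutions grow at most linearly.
\end{theorem}

In the opposite direction we have:

\begin{theorem}\label{tNo}
Let $\A$ be admissible, $m\in\Cc_3(\A)$ and $c_*>0$. There is $c>0$ such that, if $|I|<c$ and $\min I_j\ge c_*|I|$, then no continuous function $u(\theta,x)$ with $\sup|u-u_I|\le c|I|^{1/2}$ is a weak solution of
$$(\Omega\cdot\p_\theta)^2u+\Delta^2u+mu+g(x,u)=0$$
for any $\Omega\in\R^n_+$.
\end{theorem}

Since $c_*$ is arbitrary, tori satisfying \eqref{close} then exist at most for a set of actions of density zero. The three theorems identify the optimal exceptional set in the results of \cite{EGK}:

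\begin{corollary}\label{cor}
Let $0<m<7/2$ or, more generally, let $m>0$ and $2m\notin\{7,8,\dots\}$. For any $G$ the following are equivalent:

a) $m\notin\Cc$;

b) the tori of every admissible set persist with positive density;

c) the tori of every admissible set persist with density one.
\end{corollary}

\begin{remark}
1) Theorem~\ref{tMain} applies to all admissible sets, in all dimensions, if $m$ is irrational, if $0<m<9/7$, or if $m=16/9$. The vector $\om$ may be Liouvillean or rationally dependent. Strong admissibility is not needed.

2) The proof of Theorem~\ref{tC} shows that $\Cc_2(\A)\cap(0,2]=\emptyset$ if $|a|^2\ge3$ and $|a-a'|^2\ge3$ for all $a\ne a'$ in $\A$. For such sets no mass in $(0,2]$ is excluded.

3) Two questions are not settled here. We do not decide persistence for an individual pair with $m\in\Cc_2(\A)\setminus\Cc_3(\A)$. We also do not prove that b) implies a) when $2m\in\{7,8,\dots\}$.
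\end{remark}

\subsection{The normal form and the KAM scheme}
Resonances of order higher than four are now allowed. This has three consequences, and their treatment is the new part of the proof.
\begin{itemize}
\item A second Melnikov divisor may vanish identically to first order in $I$. We remove such divisors by a rotation, and we show that a first Melnikov divisor never vanishes in this way.
\item A number $k\cdot\om$ may be an integer, so that a single harmonic $k$ almost resonates with infinitely many pairs of modes. The effect is not perturbative for $|b|^2\sim|I|^{-1/2}$. It also forces us to use norms in which each derivative in the parameter costs two derivatives in $x$.
\item The eigenvalues of the finite-dimensional block may be multiple and non-Lipschitz. We estimate measures by means of a theorem of Parusi\'nski and Rainer \cite{PR} on roots of polynomials.
\end{itemize}
Several other devices are borrowed. The removal of resonant angles by rotations comes from reducibility theory \cite{E} and is used in \cite{PP,EGK}. The separate treatment of small and large harmonics follows \cite{EGK}. Whole eigenspaces serve as blocks, as in \cite{GP}. The counterterm is in the spirit of \cite{M}, and the Cantor set is defined through the final normal form, as in \cite{BBi}.

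\medskip\noindent{\bf Structure of text.}
Part I introduces the norms. Part II proves Theorem~\ref{tC} and normalises the linearised operator to first order. Part III contains the iteration. Theorems~\ref{tMain} and~\ref{tNo} are proved in Part IV.

\medskip\noindent{\bf Notation and agreements.}
We write $\br k=\max(1,|k|)$. For $k\in\Z^n$ we put $|k|_1=\sum|k_j|$ and $\pi k=\sum k_ja_j$, and $e_j$ are the basis vectors of $\Z^n$. The amplitude is $\e$, and $\nu=\e^2$. Constants do not depend on $\e$, on the step of the iteration, or on mode indices. They may depend on all other data, and $\e$ is always chosen last and small.

\bigskip\centerline{PART I. SOME FUNCTIONAL ANALYSIS}
\section{Operators depending on a parameter}\label{sFA}
\subsection{The phase space}
Let $\Lambda=(\Delta^2+m)^{1/2}$. Let $Z^r=H^{2r}(\T^d,\mathbb C)$ with the norm $\|\Lambda^r\cdot\|_{L^2}$, and let $Y^r=Z^r\times Z^r=\{z=(z^+,z^-)\}$. The \emph{mode} $(\s,b)$ is the vector with $z^\s=e^{\ii b\cdot x}$ and $z^{-\s}=0$. Put $\Sigma=\diag(1,-1)$ and $X^\dagger=\Sigma X^*\Sigma$. The words \emph{symmetric}, \emph{skew} and \emph{unitary} always refer to the indefinite form $\br{\Sigma z,z'}_{L^2}$ and to real $\theta$.

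An integer $N_0$ will be fixed in Section~\ref{sExp}. Let $Y_{[0]}$ be the span of the modes with $|b|^2\le N_0$. For $N\in\Z$, $|N|>N_0$, let $Y_{[N]}$ be the span of the modes with $\s|b|^2=N$. These \emph{blocks} carry the $L^2$-norm, and $X_{NN'}:Y_{[N']}\to Y_{[N]}$ are the blocks of an operator $X$. We set
$$\uN=\min(\br N,\br{N'}),\quad\oN=\max(\br N,\br{N'}),\quad p=\dim Y_{[0]},\quad s=p+d+s_0 .$$
A \emph{normal form} is a symmetric block-diagonal operator $A=\bigoplus A_{[N]}$ independent of $\theta$. Its blocks with $N\ne0$ are Hermitian.

\subsection{The norms}
Our functions and operators are holomorphic in a strip $\max_j|\Im\theta_j|<\delta$, $1\le\delta\le2$. Their coefficients are of class $C^{p-1,1}$ in a parameter $\xi$, which ranges over a closed cube $Q\subset\R^n$. Taking essential suprema over $(\theta,\xi)$, define
\begin{gather*}
\|w\|_{\delta,r}=\sup\max_{|\beta|\le p}\|\p_\xi^\beta w\|_{Y^{r-|\beta|}},\qquad
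\|X\|_{r\to r'}=\sup\max_{j+|\beta|\le p}\|\p_\xi^\beta X\|_{Y^{r-j}\to Y^{r'-j-|\beta|}},\\
|X|_\delta=\|X\|_{s\to s}+\|X\|_{s+1\to s+1},\qquad[R]_\delta=\|R\|_{s\to s+1},
\end{gather*}
where $j\ge0$ is an integer. For scalar functions we write $\|U\|_\delta=\|U\|_{\delta,s+1/2}$, with $Z$ in place of $Y$. The index $\delta$ is dropped when it does not change. The Leibniz rule gives
$$\|UV\|\le C\|U\|\|V\|,\quad|XX'|\le C|X||X'|,\quad[XR]+[RX]\le C|X|[R],\quad|R|\le C[R],$$
and $\|Xw\|_{\delta,r'}\le C\|X\|_{r\to r'}\|w\|_{\delta,r}$.

Suppose that the matrix of $X$ in the basis of modes is supported on $|b-b'|\le C$. If the $\beta$-th derivatives of its entries are $O(\la_b^{|\beta|})$, then $|X|\le C$. If they are $O(\la_b^{|\beta|-1})$, then $[X]\le C$.

\begin{lemma}\label{lSchur}
Let $X_{NN'}=T_{NN'}R_{NN'}$, where either

a) the $T_{NN'}(\xi)$ are linear maps with $\|\p^\beta T_{NN'}\|\le\uN\,\oN^{|\beta|}\br{N-N'}^{-2}$ for $|\beta|\le p$, or

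b) the $T_{NN'}$ are constant scalars with $|T_{NN'}|\le\br{N-N'}^{-1}$.

\noindent Then $|X|\le C[R]$.
\end{lemma}
\begin{proof}
a) Let $j+|\beta|\le p$ and $\beta'\le\beta$. Using the definition of $[R]$ with $j$ and with $j+|\beta'|$, we get
$$\|\p^{\beta-\beta'}R_{NN'}\|\le C[R]\br{N'}^{s-j}\br N^{-(s+1-j-|\beta|)}\oN^{-|\beta'|}.$$
So for $r=s$ and $r=s+1$ the norm of $\p^\beta X_{NN'}:Y^{r-j}\to Y^{r-j-|\beta|}$ is at most $C[R]\br{N-N'}^{-2}$. It remains to sum over the diagonals.

b) In any pair of the spaces $Y^r$, the Cauchy--Schwarz inequality gives
$$\|Xz\|^2\le C\sum_{N,N'}\|R_{NN'}z_{N'}\|^2=C\sum_{N'}\|Rz_{N'}\|^2\le C\|R\|^2\|z\|^2 .$$
The same bound holds for the derivatives.
\end{proof}

\subsection{Conjugation}
Let $\Omega=\om+\nu\xi$ and $\D=-\ii\,\Omega\cdot\p_\theta$. Suppose that $|X|\le1$ and $(\D-A)X-X(\D-A)=R'$. Differentiating $e^{-tX}(\D-A)e^{tX}$ in $t$, we find
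\begin{equation}\label{Lie}
\begin{split}
&e^{-X}(\D-A-R)e^X=\D-A-(R-R')-R'',\\
&R''=e^{-X}Re^X-R-\int_0^1(e^{-tX}R'e^{tX}-R')\,dt,\qquad[R'']\le C|X|([R]+[R']).
\end{split}
\end{equation}
If $X$ is skew and $R,R'$ are symmetric, then $e^X$ is unitary and $R''$ is symmetric.

\bigskip\centerline{PART II. A NORMAL FORM}
\section{Resonances. Proof of Theorem \ref{tC}}
Write $N_i=|b_i|^2$ and $\la_i=\la_{b_i}$. Up to order and a common sign, a non-trivial resonance has one of two forms:
\begin{align}
\la_1+\la_2&=\la_3+\la_4,& N_1&<N_3\le N_4<N_2;\label{22}\\
\la_1+\la_2+\la_3&=\la_4,& N_1&\le N_2\le N_3<N_4,\quad b_4=b_1+b_2+b_3.\label{31}
\end{align}
Since $|b|^2$ has the parity of the sum of the coordinates of $b$, the number $\sum N_i$ is even.

i) Write $\la_i^2=y+c_i$, where $y=m+\frac14\sum N_i^2$. The $c_i$ are rational, independent of $m$, and have zero sum. Let $E_j$ and $s_j$ be the elementary symmetric functions of the $\la_i^2$ and of the $c_i$. Then $E_1=4y$, $E_2=6y^2+s_2$ and $E_4=y^4+s_2y^2+s_3y+s_4$. Hence
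$$\prod(\la_1\pm\la_2\pm\la_3\pm\la_4)=(E_1^2-4E_2)^2-64E_4=16s_2^2-64s_4-64s_3y .$$
This is an affine function of $m$ with rational coefficients. If it has an irrational zero, it vanishes identically, and then so does one of the eight factors. The functions $\sqrt{N^2+m}$ with distinct $N\ge0$ have distinct branch points, so they are linearly independent. Therefore the $N_i$ coincide in pairs, which contradicts both \eqref{22} and \eqref{31}.

ii) Let $m\le2$. The function $f(N)=\sqrt{N^2+m}-N$ is positive, decreasing and strictly convex, with $f(0)\le\sqrt2$ and $f(1)\le\sqrt3-1$.

In case \eqref{22}, the even integer $N_3+N_4-N_1-N_2$ equals $(f(N_1)-f(N_3))-(f(N_4)-f(N_2))$. Its modulus is less than $2$, so it is zero. This contradicts strict convexity.

In case \eqref{31} we have $N_2\ge1$, because $N_4>N_3$. The even integer $N_4-N_1-N_2-N_3$ equals $f(N_1)+f(N_2)+f(N_3)-f(N_4)\in(0,4)$. Thus
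\begin{equation}\label{two}
N_4=N_1+N_2+N_3+2,\qquad\text{that is,}\qquad b_1\cdot b_2+b_1\cdot b_3+b_2\cdot b_3=1 .
\end{equation}
With this $N_4$, the function $\phi=\la_1+\la_2+\la_3-\la_4$ increases strictly in $m\ge0$ from $-2$ to $\infty$, and decreases strictly in each of $N_1,N_2,N_3$. So it has exactly one zero $m$, and $m\le2$ if and only if $\phi|_{m=2}\ge0$. At $m=2$ we have
$$\phi(1,1,1)=0,\quad\phi(0,3,3)=\sqrt2+2\sqrt{11}-\sqrt{66}<0,\quad\phi(0,2,4)=4\sqrt2+\sqrt6-\sqrt{66}<0 .$$
This leaves the triples $(0,1,N)$, $(1,1,1)$, $(0,2,2)$ and $(0,2,3)$.

Relation \eqref{two} can be realised for $(0,1,N)$ exactly when $N-1$ is a sum of $d-1$ squares. For $(1,1,1)$ it says that two of the vectors coincide and are orthogonal to the third, which is possible exactly when $d\ge2$. For $(0,2,2)$ and $(0,2,3)$ the supports of $b_2$ and $b_3$ must have exactly one common coordinate, which is possible exactly when $d\ge3$ and $d\ge4$ respectively.

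To find the zero when $N_1=0$, put $x=\la_1+\la_2=\la_4-\la_3$ and $h=N_4^2-N_3^2$. Then $2\la_1=x-N_2^2/x$ and $2\la_3=h/x-x$. From $\la_3^2-\la_1^2=N_3^2$ we get
$$x^2=\frac{h^2-N_2^4}{4N_3^2+2h-2N_2^2},\qquad m=\frac{(x^2-N_2^2)^2}{4x^2}.$$
This gives $m_N$, $25/14$ and $64/33$, all smaller than $2$.

iii) In case \eqref{22} take $\A=\{b_1,b_2,b_3\}$. In case \eqref{31} take $b_4$ together with two of $b_1,b_2,b_3$ which either coincide or have different norms. If there is no such pair, then $b_1,b_2,b_3$ are distinct, have the same squared norm $N$, and $3\la_1=\la_4$. Let $t=\sum_{i<j\le3}b_i\cdot b_j$. Then $N_4=3N+2t$ and $2m=t(3N+t)$, so $t\ge1$. Distinct unit vectors have non-positive products, so $N\ge2$. Hence $2m$ is an integer $\ge7$. \qed

\section{The normal form. I}\label{sNF1}
From here until Section~\ref{sEnd}, $\A$ is admissible and $m\notin\Cc_2(\A)$.

\subsection{Rescaling and the approximate solution}
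Put $\nu\rho_j=3(2\pi)^{-d}I_j/\om_j^2$ and $\nu\xi=MI$. Then
\begin{equation}\label{xi}
\xi_j=\frac S{\om_j}-\rho_j>0,\qquad S:=2\,\om\cdot\rho=\frac2{2n-1}\,\om\cdot\xi .
\end{equation}
So $\rho\mapsto\xi$ is a linear isomorphism, and we use $\xi\in M\R^n_+$ as the parameter. We have $u_I=\e U_*$, where
$$U_*=\sum_j2\sqrt{\om_j\rho_j/6}\,\cos(\theta_j+a_j\cdot x).$$
The function $\e U(\theta+t\Omega,x)$ solves \eqref{beam} if
$$\F(U):=-\D^2U+\Lambda^2U+\e^{-1}g(x,\e U)=0 .$$
The last term equals $\nu(4U^3+O(\e))$, holomorphically on bounded sets for the norm $\|\cdot\|$.

Call $e^{\ii(k\cdot\theta+\pi k\cdot x)}$ the $k$-th wave. The polynomial $4U_*^3$ contains only the waves with $|k|_1=1$ or $3$. Its coefficient at $k=\pm e_j$ is that of $U_*$ multiplied by $2(2\om\cdot\rho-\om_j\rho_j)=2\om_j\xi_j$. Since $\Omega_j^2-\om_j^2=2\nu\om_j\xi_j+O(\nu^2)$, these waves cancel in $\F(U_*)$ at order $\nu$.

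If $|k|_1=3$, then $\la_{\pi k}^2\ne(k\cdot\om)^2$. Otherwise there would be a resonance with three vectors in $\A$. It would be trivial, so two of the three terms of $k\cdot\om$ would cancel, and admissibility would give $|k|_1=1$. Dividing these waves by $\la_{\pi k}^2-(k\cdot\om)^2$, we obtain a real trigonometric polynomial $U_0$ with
\begin{equation}\label{U0}
\|U_0-U_*\|_2\le C\nu,\qquad\|\F(U_0)\|_2\le C\nu\e .
\end{equation}

\subsection{The linearised operator}
We have $d\F(U)=L(U)=-\D^2+\Lambda^2+\nu V(U)$, where $V(U)=12U^2+O(\e)$. Define
\begin{gather*}
Bz=\tfrac12\Lambda^{-1/2}(z^++z^-),\qquad Jf=\Lambda^{-1/2}(f,-f),\qquad\Gamma=B(\D+\Sigma\Lambda),\\
\cL(U)=\D-\Sigma\Lambda-\nu JV(U)B .
\end{gather*}
For real $V$ the operator $JVB$ is symmetric, and $[JVB]\le C\|V\|$. Since $BJ=0$ and $B\Sigma\Lambda J=1$,
\begin{equation}\label{Gam}
\Gamma J=1,\qquad\Gamma\cL(U)=-L(U)B .
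\end{equation}
In the variables $z^\pm=\Lambda^{1/2}v\mp\ii\Lambda^{-1/2}\dot v$, the linearised beam equation is $-\ii\dot z=(\Sigma\Lambda+\nu JVB)z$.

Up to an error $O(\nu\e)$ in the norm $[\cdot]_2$, the operator $\cL(U_0)$ equals $\D-\Sigma\Lambda-\nu W$, where $W=12JU_*^2B$. The operator $W$ is a sum of \emph{entries} with \emph{labels} $l=\pm e_i\pm e_j$. An entry sends $(\s',b')$ to $(\s,b)$, where $b=b'+\pi l$, with the coefficient
\begin{equation}\label{entry}
\frac{\s c_l\,e^{\ii l\cdot\theta}}{\sqrt{\la_b\la_{b'}}},\qquad c_0=S,\qquad c_l=(2-\delta_{ij})\sqrt{\om_i\om_j\rho_i\rho_j}\quad(l\ne0).
\end{equation}
By admissibility, $l\cdot\om\ne0$ for $l\ne0$.

An entry is \emph{resonant} if $l\cdot\om=\s\la_b-\s'\la_{b'}$. Such an entry defines a resonance with two vectors in $\A$, which must be trivial. So either the entry is diagonal, or $l=\s e_i-\s'e_j$ with $|b|=|a_i|$ and $|b'|=|a_j|$. In the second case $b-\s a_i=b'-\s'a_j$.

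Let $W_{\rm res}$ be the sum of the resonant entries. Let $\Psi_1$ multiply the mode $(\s,b)$ by $e^{\ii\s\theta_j}$ if $|b|=|a_j|$ for some $j$, and fix it otherwise. By \eqref{xi} and \eqref{entry},
$$\Psi_1^{-1}(\D-\Sigma\Lambda-\nu W_{\rm res})\Psi_1=\D-A',$$
where $A'$ is independent of $\theta$ and acts as follows.
\begin{itemize}
\item If $|b|\notin\{|a_j|\}$, it multiplies $(\s,b)$ by $\la+\nu S/\la$, where $\la=\s\la_b$.
\item On the span of the modes $(\s,q+\s a_j)$, $(\s,j)\in F_q$, it equals $\nu H_q$, where
$$(H_q)_{(\s,i),(\s',j)}=\s(2-\delta_{ij})\sqrt{\rho_i\rho_j}.$$
\end{itemize}
For $q\ne0$ the matrix $H_q$ is a rank-one perturbation of a diagonal matrix, and $\det(\mu-H_q)=P_q(\mu)$ with $y_j=\s_j\rho_j$. For $q=0$ we get the \emph{tangential subspace}, on which
\begin{equation}\label{H0}
H_0=\begin{pmatrix}T&T\\-T&-T\end{pmatrix},\qquad T=\big((2-\delta_{ij})\sqrt{\rho_i\rho_j}\big),\qquad\det T\ne0,\qquad H_0^2=0 .
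\end{equation}

\subsection{Non-degeneracy of the exponents}\label{sExp}
\begin{lemma}\label{lIrr}
If $q\ne0$ and $F_q\ne\emptyset$, then $P_q$ is irreducible in $\mathbb C[\mu,y]$.
\end{lemma}
\begin{proof}
The polynomial is homogeneous and has degree one in each $y_j$. It is not divisible by $\mu$, since $P_q(0)=(1-2|F_q|)\prod y_j$. So in a non-trivial factorisation some $y_i$ would occur only in the first factor, and some $y_j$ only in the second. Set $\mu=1$ and the other variables to zero. We would find that $1-y_i-y_j-3y_iy_j$ is a function of $y_i$ times a function of $y_j$, which is false.
\end{proof}

Hence near almost every point $\xi_*$ the roots of each $P_q$ are simple and analytic. Near such a point we call \emph{exponents} the following pairs $\al=(\al^0,\al^1(\xi))$:
\begin{itemize}
\item $(\la,S/\la)$, where $\la=\pm\la_b$ and $|b|\notin\{|a_j|\}$;
\item $(0,\mu)$, where $\mu$ is a root of some $P_q$, $q\neq 0$;
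\item the tangential exponent $(0,0)$.
\end{itemize}
Exponents of the first two kinds are \emph{normal}. The eigenvalues of $A'$ are the numbers $\al^0+\nu\al^1$. We write $\al\sim\al'$ if $\al-\al'\equiv(k\cdot\om,k\cdot\xi)$ for some $k\in\Z^n$.

\begin{lemma}\label{lExp}
i) No normal exponent is equivalent to $(0,0)$.

ii) For all but finitely many triples $(k,\al,\al')$ with $k\ne0$, either $|\nabla(\al^1-\al'^1)|\le|k|/2$ throughout a fixed neighbourhood of $\xi_*$, or $|k\cdot\om-\al^0+\al'^0|\ge|k|$. In particular, only finitely many exponents are equivalent to a different exponent.

iii) If $m$ is irrational, equivalent exponents coincide.
\end{lemma}
\begin{proof}
If $F_q=\{(\s,j)\}$, the exponent is $(0,\s\rho_j)$, which by \eqref{xi} is equivalent to $(\la,S/\la)$ with $\la=\s\om_j$. If $|F_q|\ge2$, the roots of $P_q$ are not linear in $\xi$, by Lemma~\ref{lIrr}.

i) It suffices to exclude $(\la,S/\la)\equiv(k\cdot\om,k\cdot\xi)$. By \eqref{xi}, this would give $k=\frac2{(2n-1)\la}\,\om$. Taking the product with $k$ we get $|k|^2=\frac2{2n-1}$. No vector in $\Z^n$ has this length, whether $n=1$ or $n\ge2$.

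ii) The gradients $\nabla\al^1$ are bounded and tend to zero as $|\al^0|\to\infty$. If the first inequality fails, then $k$ and one of the two exponents lie in finite sets. If the second fails too, so does the other exponent.

iii) Suppose first that $(\la,S/\la)\sim(\la',S/\la')$, where $\la\ne\la'$ belong to $\{\pm\la_b\}$. Then
$$k=\frac2{2n-1}\Big(\frac1\la-\frac1{\la'}\Big)\om\ne0,\qquad k\cdot\om=\la-\la'.$$
If $n\ge2$, then $\om_1^2/\om_2^2$ is rational and different from $1$, so $m$ is rational. If $n=1$, then $\la\la'=-2\om^2$ and $\la^2+\la'^2=(k^2-4)\om^2$. So $(k^2-6)m\in\Z$, and again $m$ is rational.

It remains to consider equivalent roots of $P_q$ and $P_{q'}$ with $|F_q|,|F_{q'}|\ge2$. By irreducibility, $P_q(\mu+k\cdot\xi)=P_{q'}(\mu)$ as polynomials, and $k\cdot\om=0$. On each coordinate axis of $\rho$, each of $P_q$ and $P_{q'}$ has at most one non-zero root. If the degree is at least $3$, comparing the multiple roots gives $k\cdot\xi=0$ on all axes, so $k=0$.

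If the degree is $2$, comparing the discriminants $y_i^2+14y_iy_j+y_j^2$ shows that $F_{q'}$ is either $F_q$ or $F_q$ with both signs reversed. In the first case the traces give $k=0$. In the second they give $k\cdot\xi=y_i+y_j$, that is, $(0,y_i)\sim(0,-y_j)$. This was excluded above.
\end{proof}

For a label $l\ne0$ put $\varkappa_l(\xi)=-l\cdot\xi/l\cdot\om$. Two non-zero labels are parallel only if they agree up to sign. Therefore almost every $\xi_*$ has, besides simplicity of the roots, two more properties.
\begin{itemize}
\item[(G1)] Each of the countably many analytic functions $k\cdot\xi-\al^1+\al'^1$ is either non-zero at $\xi_*$ or vanishes identically near $\xi_*$.
\item[(G2)] The numbers $\varkappa_l(\xi_*)$ are non-zero, and $\varkappa_l(\xi_*)\ne\varkappa_{l'}(\xi_*)$ for $l\ne\pm l'$.
\end{itemize}
We fix such a point. Next we fix $N_0\ge\max|a_j|^2$ so large that the exponents with $|b|^2>N_0$ are equivalent to no other exponent. Finally, $Q$ is any sufficiently small closed cube centred at $\xi_*$.

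\section{The normal form. II}
For an operator $\Phi$ and $\beta\in\mathbb C^n$, let $\mathcal P_\Phi\beta$ be the $Y_{[0]}$-component of the $\theta$-mean of $\Phi^{-1}J(\beta\cdot\p_\theta U_*)$.

\begin{proposition}\label{pNF}
Let $0<\gamma<1$. For small $\e$ there are a closed set $Q_0\subset Q$, a unitary $\Phi_0$, a symmetric $R_0$ and a normal form $A_0$ such that
$$\Phi_0^{-1}\cL(U_0)\Phi_0=\D-A_0-R_0\ \text{ on }Q_0,\qquad|\Phi_0^{\pm1}|_2\le C,\qquad[R_0]_2\le C\nu\e,$$
and $\meas(Q\setminus Q_0)\le C_*\gamma$ with $C_*$ independent of $\gamma$. Moreover:
\begin{itemize}
\item[(A1)] $[A_0-A^\flat]\le C\nu$, where $A^\flat$ is independent of $\xi$ and $\e$. It equals $\Sigma\Lambda$ on $Y_{[N]}$ for $N\ne0$. On $Y_{[0]}$ it is diagonalisable, with eigenvalues in $\{0\}\cup\{\pm\la_b:|b|^2\le N_0\}$.
\item[(A2)] Each $Y_{[N]}$ is a direct sum of at most $C$ subspaces, with bounded projectors independent of $\xi$. On the tangential subspace $A_0=\nu H_0$, and on each of the others $A_0$ is scalar. For any two of the corresponding eigenvalues $\mu,\mu'$, any $k\ne0$ and any $\eta>0$,
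$$\meas\{\xi\in Q_0:|k\cdot\Omega-\mu+\mu'|<\nu\eta\}\le C\eta .$$
\item[(A3)] The map $Y_{[0]}\times\mathbb C^n\ni(w,\beta)\mapsto A_0w-\nu\mathcal P_{\Phi_0}\beta\in Y_{[0]}$ has a right inverse whose $C^{p-1,1}$-norm is at most $C/\nu$.
\end{itemize}
\end{proposition}
The proof occupies this section.

\subsection{Eliminating the non-resonant entries}
Consider a non-resonant entry, with the divisor $D=l\cdot\Omega-\s\la_b+\s'\la_{b'}$. Put $N=\s|b|^2$ and $N'=\s'|b'|^2$. Since $\s\la_b=N+\frac m{2N}+O(|N|^{-3})$ for large $|N|$, we have $|D|\ge1/C$ unless $|N|$ is large and
\begin{equation}\label{quasi}
\s=\s',\qquad l\cdot\om=N-N'\ne0 .
\end{equation}
In that case
$$D=(l\cdot\om)\Big(\frac m{2NN'}-\nu\varkappa_l(\xi)\Big)+O(|N|^{-3}).$$
Let $3\eta_*$ be the smallest distance between distinct numbers among $0$ and the $\varkappa_l(\xi_*)$. Call an entry satisfying \eqref{quasi} \emph{critical} if
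$$\Big|\frac m{2\nu NN'}-\varkappa_l(\xi_*)\Big|\le\eta_* .$$
We may assume that $|\varkappa_l-\varkappa_l(\xi_*)|\le\eta_*/2$ on $Q$. Then every entry which is neither resonant nor critical satisfies
$$|D|\ge(\nu+\la_b^{-2})/C\ge\e/(C\la_b),\qquad|\nabla D|\le C|D| .$$
Let $X$ be the sum of these entries, each multiplied by $\nu/D$. It is skew, and $|X|_2\le C\e$ by \eqref{entry}. By \eqref{Lie},
$$e^{-X}\cL(U_0)e^X=\D-\Sigma\Lambda-\nu W_{\rm res}-\nu W_{\rm crit}-R,\qquad[R]_2\le C\nu\e,$$
where $W_{\rm crit}$ is the sum of the critical entries.

\subsection{The critical pairs}
A critical entry has $|N|\asymp1/\e$ and $\varkappa_l(\xi_*)>0$. Since $\xi$ and $\om$ have positive components, $l=e_i-e_j$ with $i\ne j$. By (G2), the critical values of $N$ for labels $l\ne\pm l'$ are at distance at least $1/(C\e)$ from each other. A mode cannot be the source of critical entries with both labels $l$ and $-l$: adding the two relations \eqref{quasi} would give $|\pi l|^2=0$. So the critical entries split the modes they involve into disjoint pairs.

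On such a pair, $\Sigma\Lambda+\nu W_{\rm res}+\nu W_{\rm crit}$ has the matrix
$$\begin{pmatrix}\mu'&he^{-\ii l\cdot\theta}\\he^{\ii l\cdot\theta}&\mu\end{pmatrix},\qquad h=\frac{\nu\s c_l}{\sqrt{\la_b\la_{b'}}},\qquad|h|\asymp\e^3 .$$
The function $\tilde D=l\cdot\Omega-\mu+\mu'$ is affine in $\xi$, with $\tilde D=O(\nu)$ and $\nabla\tilde D=\nu(l+O(\e))$. Both $\tilde D$ and $h$ depend on the pair only through $(l,N)$.

Let $Q_0$ be the set where $|\tilde D|\ge\gamma|h|$ for all pairs. There are $O(1/\e)$ conditions, and each removes measure $O(\gamma\e)$, with constants independent of $\gamma$. So $\meas(Q\setminus Q_0)\le C_*\gamma$.

Conjugate by $\diag(1,e^{\ii l\cdot\theta})$, then by the rotation through the angle $\varphi=\frac12\arctan(2h/\tilde D)$, and then by $\diag(1,e^{-\ii l\cdot\theta})$. The first step replaces the matrix by $\left(\begin{smallmatrix}\mu'&h\\h&\mu'-\tilde D\end{smallmatrix}\right)$, and the second diagonalises it. The result is
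$$\diag(\mu'+\varsigma,\ \mu-\varsigma),\qquad\varsigma=h\tan\varphi=\tfrac12\operatorname{sgn}\tilde D\,\Big(\sqrt{\tilde D^2+4h^2}-|\tilde D|\Big).$$
Both $\varphi$ and $\varsigma/h$ are functions of $\tilde D/h$. We redefine these functions smoothly on $(-\gamma,\gamma)$, which changes nothing on $Q_0$. All derivatives of $\tilde D/h$ are $O(1/\e)=O(|N|)$. Hence $\p^\beta\varphi=O(|N|^{|\beta|})$ and $\p^\beta\varsigma=O(\nu|N|^{|\beta|-1})$. The resulting unitary operator $\Psi_2$ therefore satisfies $|\Psi_2^{\pm1}|_2\le C$, and the \emph{shifts} $\pm\varsigma$ form a diagonal operator with $[\,\cdot\,]\le C\nu$.

On $Q_0$ we have $|\p\varsigma/\p\tilde D|=\frac12\big(1-|\tilde D|/\sqrt{\tilde D^2+4h^2}\big)$ and $|\p\varsigma/\p h|\le1$. So
\begin{equation}\label{shift}
\nabla\varsigma=\nu(\vartheta l+O(\e)),\qquad|\vartheta|\le\tfrac12-\tfrac\gamma6 .
\end{equation}

\subsection{The finite block}
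After conjugation by $\Psi_1$, the main part of the operator on $Y_{[0]}$ is $\D-A'$. Let $\Pi_\al(\xi)$ be the spectral projector in $Y_{[0]}$ of the exponent $\al$. It is analytic and independent of $\e$, and $\Pi_\al^\dagger=\Pi_{\bar\al}$. As in \cite[Ch.~II, \S4]{Ka}, put
$$T_1=\sum_\al\Pi_\al(\xi)\Pi_\al(\xi_*),\qquad\Psi_3=T_1(T_1^\dagger T_1)^{-1/2}.$$
The operator $T_1^\dagger T_1$ is close to the identity and commutes with every $\Pi_\al(\xi_*)$. So $\Psi_3$ is unitary and $\Psi_3^{-1}\Pi_\al(\xi)\Psi_3=\Pi_\al(\xi_*)$.

Choose a representative $\tilde\al$ in each equivalence class. Equivalent exponents have the same imaginary part, so the choice can be made compatible with complex conjugation. Write $\al-\tilde\al=(k_\al\cdot\om,k_\al\cdot\xi)$. Then $k_{\bar\al}=k_\al$, so $\Psi_4=\sum e^{\ii k_\al\cdot\theta}\Pi_\al(\xi_*)$ is unitary. By Lemma~\ref{lExp}\,i), $\Psi_3$ and $\Psi_4$ are the identity on the tangential subspace. We extend them by the identity outside $Y_{[0]}$ and set
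$$\Phi_0=e^X\Psi_2\Psi_1\Psi_3\Psi_4 .$$
The resulting normal form is
\begin{equation}\label{A0}
A_0=\nu H_0+\sum_\al(\tilde\al^0+\nu\tilde\al^1)\Pi_\al(\xi_*)\quad\text{on }Y_{[0]}.
\end{equation}
On $Y_{[N]}$, $N\ne0$, it is diagonal with at most three different entries, namely $\la+\nu S/\la$ with or without a shift. This proves everything except the measure estimate in (A2) and (A3).

\subsection{Transversality}
We may assume that $\eta$ is small. Suppose first that $\mu$ and $\mu'$ contain no shift. Then
$$k\cdot\Omega-\mu+\mu'=(k\cdot\om-\al^0+\al'^0)+\nu(k\cdot\xi-\al^1+\al'^1),$$
where $\al,\al'$ are representatives. If one of the alternatives of Lemma~\ref{lExp}\,ii) holds, then either the real part has derivative at least $\nu/2$ in the direction of $k$, or the modulus is at least $1/2$. In the finitely many remaining cases the two brackets do not both vanish identically, because $k\ne0$ and different representatives are inequivalent. By (G1) the modulus is then at least $\nu/C$ on $Q$, provided $Q$ is small. This condition on $Q$ does not involve $\gamma$.

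Suppose now that a shift is present. All the eigenvalues are $C\nu$-Lipschitz, so the estimate is clear for large $|k|$. For bounded $k$ we may assume $|N-N'|\le C$. Then both blocks have size $|N|\asymp1/\e$, and the shifts belong to the same label $\pm l$.

The vector $l$ is primitive, so $k$ is either a non-zero integer multiple of $l$ or not parallel to it. In both cases there is $\zeta\in\R^n$ with $|k\cdot\zeta|\ge l\cdot\zeta=1$. Consider a line of direction $\zeta$. Each $\tilde D/h$ is strictly monotone on it, in a fixed sense, wherever $|\tilde D/h|\le1$. So the at most two conditions $|\tilde D|\ge\gamma|h|$ attached to our shifts leave at most three intervals of the line. On these intervals \eqref{shift} gives
$$|\p_\zeta(k\cdot\Omega-\mu+\mu')|\ge\nu(\gamma/3-C\e).$$
Fubini's theorem completes the proof of (A2).

For (A3), note that the tangential component of $\mathcal P_{\Phi_0}\beta$ is $(\zeta,\zeta)+O(\e|\beta|)$ in $C^{p-1,1}$, where $\zeta_j=\ii\beta_j\sqrt{\rho_j/6}$. By \eqref{H0}, the range of $H_0$ is $\{(\zeta,-\zeta)\}$. So the tangential component of the equation is solvable with the bound $C/\nu$. On the other subspaces of $Y_{[0]}$, Lemma~\ref{lExp}\,i) and (G1) give $A_0^{-1}=O(1/\nu)$ in $C^{p-1,1}$. \qed

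\bigskip\centerline{PART III. A KAM THEOREM}
\section{Small divisors}
In this part all normal forms satisfy
\begin{equation}\label{near}
[A-A_0]\le\nu\e^{1/2}.
\end{equation}
To treat vectors together with operators we add a block $Y_{[*]}=\mathbb C$ with $A_{[*]}=0$. In numerical expressions $*$ counts as $0$. Define
$$\M_{kNN'}X=(k\cdot\Omega)X-A_{[N]}X+XA_{[N']},\qquad X:Y_{[N']}\to Y_{[N]},$$
where $N'$ may be $*$. A triple is \emph{allowed} unless it is $(0,N,N)$ or $(0,0,*)$. By (A1) and \eqref{near},
\begin{equation}\label{blocks}
\|A_{[N]}-N\|\le C\br N^{-1},\qquad\|\p^\beta A_{[N]}\|\le C\nu\br N^{|\beta|-1}\quad(1\le|\beta|\le p).
\end{equation}

We need the following case of \cite[Theorem 1]{PR}. \emph{Let a monic polynomial of degree $p$ have complex coefficients in $C^{p-1,1}$ of a compact interval. Then each continuous root $\zeta$ is absolutely continuous, and $\int|\zeta'|$ is bounded in terms of $p$, the length of the interval and the $C^{p-1,1}$-norms of the coefficients.}

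\begin{lemma}\label{lPR}
Consider a maximal segment of $Q$ parallel to a coordinate axis, and enumerate the eigenvalues of $A_{[0]}$ continuously on it. For every $\Theta\ge1$ they are $\nu\Theta$-Lipschitz on the complement of a set of length at most $C/\Theta$.
\end{lemma}
\begin{proof}
A continuous enumeration exists by \cite[Ch.~II, Theorem 5.2]{Ka}. Let $\psi(z)=z-\mu^\flat$ in a small disc around each eigenvalue $\mu^\flat$ of $A^\flat_{[0]}$. This matrix is diagonalisable, so $\psi(A^\flat_{[0]})=0$. By the Cauchy formula, $\nu^{-1}\psi(A_{[0]})$ is bounded in $C^{p-1,1}$. Its eigenvalues are the functions $\zeta=(\mu-\mu^\flat)/\nu$, and the quoted theorem gives $\int|\zeta'|\le C$. Remove the set where the uncentred Hardy--Littlewood maximal function of some $\zeta'$ exceeds $\Theta$.
\end{proof}

\begin{proposition}\label{pMeas}
For every $0<c<1/4$ there is $\tau\ge1$ with the following property. If $A$ satisfies \eqref{near}, then the inequalities
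\begin{equation}\label{Mel}
\|\M_{kNN'}^{-1}\|\le\frac{\uN\br k^\tau}{\nu\e^c}\qquad\text{for all allowed triples}
\end{equation}
hold on a closed set $Q'\subset Q_0$, and $\meas(Q_0\setminus Q')\to0$ as $\e\to0$, uniformly in $A$.
\end{proposition}
\begin{proof}
The inequalities define a closed set. For $k=0$ we have $\|\M^{-1}\|\le C$, because the relevant spectra of $A^\flat$ are uniformly separated. The same bound holds if $|N-N'|\ge C\br k$. So let $k\ne0$ and $|N-N'|\le C|k|$. Put $\eta=\e^{c/4}$ and $K_*=\eta^{-1/(2n+2)}$.

\emph{Small harmonics, $|k|\le K_*$.} We require
\begin{equation}\label{crude}
|k\cdot\Omega-\mu+\mu'|\ge\nu\eta/\uN
\end{equation}
for the eigenvalues of $A_0$ in the two blocks. The value $\mu'=0$ is covered by (A2), since it is the tangential eigenvalue. The blocks with $\uN\le\e^{-3}$ thus cost measure at most $C|k|\eta\log(1/\e)$. For the other blocks, \eqref{crude} follows from \eqref{blocks} once $|k\cdot\Omega+j|\ge2\nu\eta$ for all integers $|j|\le C|k|$, and this costs $C|k|\eta$. The total over $k$ is at most $C\eta^{1/2}\log(1/\e)$.

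By (A2), the operator $\M^0$ built from $A_0$ splits into at most $C$ pieces of the form $(k\cdot\Omega-\mu+\mu')+\nu\mathcal N$, with $\|\mathcal N\|\le C$ and $\mathcal N^3=0$. Here $\mathcal N=0$ unless $\uN=1$. So \eqref{crude} gives $\|(\M^0)^{-1}\|\le C\uN\nu^{-1}\eta^{-3}$. Since $\|\M-\M^0\|\le C\nu\e^{1/2}/\uN$, a Neumann series yields \eqref{Mel}.

\emph{Large harmonics, $|k|>K_*$.} Now $\nu^{-1}\le|k|^{\tau_0}$. This exponent and those below depend only on $c,n,d,p$. Remove the sets
$$|k\cdot\Omega+j|<2\nu|k|^{-n-2},\qquad j\in\Z,\quad|j|\le C|k|,$$
whose total measure is at most $C/K_*$. By \eqref{blocks}, this gives \eqref{Mel} for $\uN\ge C|k|^{n+2}/\nu$, if $\tau\ge n+2$.

For given $k$, the remaining blocks have total dimension at most $|k|^{\tau_1}$. For their eigenvalues, now those of $A$ itself, we require
\begin{equation}\label{fine}
|k\cdot\Omega-\mu+\mu'|\ge\nu|k|^{-2\tau_1-n-1}.
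\end{equation}
In suitable orthonormal bases $A_{[0]}$ is triangular and bounded, and the other blocks are diagonal. So $\M=\M_1+\mathcal N$, where $\M_1$ is diagonal with the entries $k\cdot\Omega-\mu+\mu'$, $\|\mathcal N\|\le C$, and $(\M_1^{-1}\mathcal N)^{2p}=0$. Hence \eqref{fine} bounds $\M^{-1}$ by a power of $|k|$ when $X$ is measured in the Hilbert--Schmidt norm. Passing to the operator norm costs at most $|k|^{\tau_1}$. This gives \eqref{Mel} for large $\tau$.

To estimate the measure, group the vectors $k$ according to an index $i$ with $|k_i|\ge|k|/\sqrt n$. On a segment parallel to $e_i$ apply Lemma~\ref{lPR} with $\Theta=K_*^{1/2}$. The set removed does not depend on $k$. The ordered eigenvalues of the Hermitian blocks are $C\nu$-Lipschitz by \eqref{blocks}. So between any two remaining points $\xi,\xi'$ of the segment, each divisor in \eqref{fine} changes by at least $\nu|\xi-\xi'|$. Thus \eqref{fine} fails on a part of the segment of length at most
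$$CK_*^{-1/2}+C\sum_{|k|>K_*}|k|^{-n-1}.$$
We conclude by Fubini's theorem.
\end{proof}

\section{Homological equations}
Let $1\le K\le1/\kappa$. Denote by $Q(A,K,\kappa)$ the set of $\xi$ for which $\|\M_{kNN'}^{-1}\|\le\uN/(\nu\kappa)$ for all allowed triples with $|k|\le K$. The superscript $>$ denotes the part of a Fourier series in $\theta$ with $|k|>K$. Put $\ell=2p+n+3$.

\begin{lemma}\label{lHom}
i) Let $R$ be symmetric, and let $\bar R$ be the block-diagonal part of its mean. There is a skew $X$, defined on all of $Q$, with $|X|\le C\nu^{-1}\kappa^{-\ell}[R]$, such that on $Q(A,K,\kappa)$
$$(\D-A)X-X(\D-A)=R-\bar R-R^> .$$

ii) Let $|\Phi^{-1}-\Phi_0^{-1}|\le\e^{1/2}$, and let $E$ be a scalar function. There are $w$ and $\beta$, defined on all of $Q$, with $\|w\|_{\delta,s}+\|\beta\|_{C^{p-1,1}}\le C\nu^{-1}\kappa^{-\ell}\|E\|$, such that on $Q(A,K,\kappa)$
$$(\D-A)w=f-f^>,\qquad f=\Phi^{-1}J(E+\nu\beta\cdot\p_\theta U_*).$$
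\end{lemma}
\begin{proof}
Fix an allowed triple with $|k|\le K$. By \eqref{blocks}, $\|\M-(N'-N)\|\le C_1K$, and $\|\p^\beta\M\|\le C\nu K\oN^{|\beta|-1}$ for every multi-index $\beta\ne0$.

Suppose $|N-N'|>2C_1K$. Then $\|\M^{-1}\|\le2/|N-N'|$ on $Q$, and we put $\M^\sharp=\M^{-1}$. We have $\M^\sharp=(N'-N)^{-1}+T$ with $\|\p^\beta T\|\le CK\oN^{|\beta|}|N-N'|^{-2}$.

Suppose $|N-N'|\le2C_1K$. The function $\|\M^{-1}\|^{-1}$, extended by zero, is $C\nu K$-Lipschitz. So there is a smooth cut-off $\chi$, equal to $1$ where this function is at least $\nu\kappa/\uN$ and to $0$ where it is at most half of that, with $|\p^\beta\chi|\le C(K\uN/\kappa)^{|\beta|}$. Put $\M^\sharp=\chi\M^{-1}$. On the support of $\chi$ we have $\|\M^{-1}\p^\beta\M\|\le CK\kappa^{-1}\oN^{|\beta|}$. Therefore
$$\|\p^\beta\M^\sharp\|\le C\nu^{-1}\kappa^{-2p-1}\uN\,\oN^{|\beta|}\le C\nu^{-1}\kappa^{-2p-3}\uN\,\oN^{|\beta|}\br{N-N'}^{-2}.$$

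i) Set $\hat X_{NN'}(k)=\M^\sharp\hat R_{NN'}(k)$ for the allowed triples with $|k|\le K$, and zero otherwise. There are $O(K^n)$ harmonics, and $[\hat R(k)e^{\ii k\cdot\theta}]\le[R]$ for each of them. So Lemma~\ref{lSchur} gives the estimate. Since $(\M_{kNN'}X)^\dagger=-\M_{-k,N',N}X^\dagger$, we can use the same cut-off for $(k,N,N')$ and $(-k,N',N)$. Then $X$ is skew.

ii) The map $(w,\beta)\mapsto Aw-\nu\mathcal P_\Phi\beta$ differs from that in (A3) by $O(\nu\e^{1/2})$. So it has a right inverse of size $C/\nu$. We use it to solve the component $k=0$, $N=0$ of the equation, which determines $\beta$ and hence $f$. For the other components with $|k|\le K$ we set $\hat w_N(k)=\M^\sharp_{kN*}\hat f_N(k)$. The estimate follows from the bounds on $\M^\sharp$, in which now $\uN=1$.
\end{proof}

\section{The iteration}
\begin{theorem}\label{tKAM}
For small $\e$ there are a real function $U$, a unitary $\Phi$ and a normal form $A$ with
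$$\|U-U_*\|_1+|\Phi^{\pm1}-\Phi_0^{\pm1}|_1+\nu^{-1}[A-A_0]\le C\e^{1-\aleph},$$
and a closed set $Q'\subset Q$ with $\meas(Q\setminus Q')\le C_*\gamma+o(1)$ as $\e\to0$, on which \eqref{Mel} holds and
$$\F(U)=0,\qquad\Phi^{-1}\cL(U)\Phi=\D-A .$$
\end{theorem}
\begin{proof}
\emph{Choice of parameters.} Let $c=\aleph/(6\ell)$, and let $\tau$ be given by Proposition~\ref{pMeas}. Put
$$\e_j=\e^{(3/2)^j},\qquad\kappa_j=\tfrac12\e_j^{2c},\qquad K_j=\e_j^{-c/\tau},\qquad\delta_j=1+2^{-j}.$$
Then $\kappa_j^{-3\ell}\le C\e_j^{-\aleph}$. If the strip is narrowed by $2^{-j-2}$, the operation $(\cdot)^>$ with $K=K_j$ has norm at most $C2^{Cj}\exp(-2^{-j}K_j/C)\le\e_j$.

We construct on all of $Q$ real $U_j,\beta_j,E_j$, unitary $\Phi_j$, symmetric $R_j$ and normal forms $A_j$ such that
\begin{equation}\label{ind1}
\|E_j\|_{\delta_j}+[R_j]_{\delta_j}\le C_0\nu\e_j .
\end{equation}
On the set $Q_j=Q_0\cap\bigcap_{i<j}Q(A_i,K_i,\kappa_i)$ they will satisfy
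\begin{equation}\label{ind2}
\F(U_j)+\nu\beta_j\cdot\p_\theta U_*=E_j,\qquad\Phi_j^{-1}\cL(U_j)\Phi_j=\D-A_j-R_j .
\end{equation}
The increments of $U$, $\beta$, $\Phi^{\pm1}$ and $A/\nu$ at step $j$ will be $O(\e_j^{1-\aleph})$. So \eqref{near} and the assumption of Lemma~\ref{lHom}\,ii) hold throughout. For $j=0$ we use \eqref{U0} and Proposition~\ref{pNF}, with $\beta_0=0$ and $E_0=\F(U_0)$.

\emph{Correcting the torus.} Apply Lemma~\ref{lHom}\,ii) to $A_j,\Phi_j,E_j$, obtaining $w$, $\beta$ and $f$. On $Q_{j+1}$,
$$\cL(U_j)\Phi_jw=J(E_j+\nu\beta\cdot\p_\theta U_*)-\Phi_j(f^>+R_jw).$$
Applying $\Gamma$ and using \eqref{Gam}, we get
$$L(U_j)B\Phi_jw+E_j+\nu\beta\cdot\p_\theta U_*=\Gamma\Phi_j(f^>+R_jw).$$
Let $\Re$ denote the real part for real $\theta$, continued holomorphically. Put $v=\Re B\Phi_jw$, $U_{j+1}=U_j+v$, $\beta_{j+1}=\beta_j+\Re\beta$, and define on all of $Q$
$$E_{j+1}=\Re\,\Gamma\Phi_j(f^>+R_jw)+\big(\F(U_j+v)-\F(U_j)-L(U_j)v\big).$$
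The first identity in \eqref{ind2} then holds on $Q_{j+1}$.

We have $\|v\|\le C\kappa_j^{-\ell}\e_j$. The last bracket involves only the nonlinearity and is $O(\nu\|v\|^2)$. Also $\|R_jw\|_{\delta_j,s+1}\le C\nu\kappa_j^{-\ell}\e_j^2$, and $f^>$ obeys the same bound on the strip narrowed by $2^{-j-2}$. The operator $\Gamma$ maps $Y^{s+1}$ to $Z^{s+1/2}$ at the cost of one derivative in $\theta$. Hence
$$\|E_{j+1}\|_{\delta_{j+1}}\le C2^j\nu\kappa_j^{-2\ell}\e_j^2 .$$

\emph{Correcting the normal form.} On $Q_j$ we have $\Phi_j^{-1}\cL(U_{j+1})\Phi_j=\D-A_j-R$, where
$$R=R_j+\nu\Phi_j^{-1}J\big(V(U_{j+1})-V(U_j)\big)B\Phi_j,\qquad[R]_{\delta_j}\le C\nu\kappa_j^{-\ell}\e_j .$$
This operator is symmetric. Lemma~\ref{lHom}\,i) gives $X$ with $|X|\le C\kappa_j^{-2\ell}\e_j$. Put
$$\Phi_{j+1}=\Phi_je^X,\qquad A_{j+1}=A_j+\bar R,\qquad R_{j+1}=R^>+R'',$$
where $R''$ is defined on all of $Q$ by the formula in \eqref{Lie} with $R'=R-\bar R-R^>$. The second identity in \eqref{ind2} holds on $Q_{j+1}$, and $[R_{j+1}]_{\delta_{j+1}}\le C\nu\kappa_j^{-3\ell}\e_j^2$. Since $C2^j\e_j^{2-\aleph}\le\e_{j+1}$ for small $\e$, we obtain \eqref{ind1} for $j+1$.

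\emph{The limit.} The sequences converge on the strip of width $1$ to some $U,\beta,\Phi,A$. Let $Q'$ be the set given by Proposition~\ref{pMeas} for this $A$. On $Q'$, for $|k|\le K_j$, we have $\|\M^{-1}\|\le\uN/(2\nu\kappa_j)$. Replacing $A$ by $A_j$ changes $\M$ by $O(\nu\e_j^{3/4}/\uN)$. So $Q'\subset Q_j$ for all $j$, and we may pass to the limit in \eqref{ind2}.

It remains to show that $\beta=0$ on $Q'$. Multiply the identity $\F(U)+\nu\beta\cdot\p_\theta U_*=0$ by $\p_{\theta_i}U$ and integrate over $\T^n\times\T^d$. The term with $\F(U)$ integrates to zero. The matrix $\int\p_{\theta_i}U\,\p_{\theta_j}U_*$ is close to a positive diagonal matrix. Hence $\beta=0$.
\end{proof}

\bigskip\centerline{PART IV. SMALL AMPLITUDE SOLUTIONS}
\section{Proofs of Theorems \ref{tMain} and \ref{tNo}}\label{sEnd}
\subsection{Proof of Theorem \ref{tMain}}
Let $\mathcal S=\{MI:I\in\R^n_+,\ \frac12<|I|<1\}$. Theorem~\ref{tKAM} applies to all small cubes around almost every point of $\mathcal S$. Given an integer $i\ge1$, choose by Vitali's theorem finitely many disjoint such cubes in $\mathcal S$ which cover it up to measure $1/(2i)$. Choose then $\gamma$ small and $j_i>j_{i-1}$ large. For $\nu=2^{-j}$, $j\ge j_i$, the sets $Q'$ cover $\mathcal S$ up to measure $1/i$.

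We use the $i$-th family of cubes for $j_i\le j<j_{i+1}$, and let $\fJ$ be the union of the sets $2^{-j}M^{-1}Q'$. It has density one. Put $u'_I=\e U$. If $j_i$ is large, then $\|u'_I-u_I\|\le C\e^{2-\aleph}\le|I|^{1-\aleph}$. This proves \eqref{close}, i) and ii).

The substitution $z=\Phi(\theta+t\Omega)w$ reduces the linearised equation to $\dot w=\ii Aw$. The operators $\Phi^{\pm1}$ are bounded on $Y^s$. Since $\Phi^{-1}=\Phi^\dagger$, they are bounded on $Y^{-s}$, and by interpolation on every $Y^r$ with $|r|\le s$. Taking $2r=s_0-1$ we get iii).

To prove iv), recall that the roots of the $P_q$ are simple on $Q$. So the actions corresponding to one cube are either all elliptic or all non-elliptic. By (G1), the distinct eigenvalues of \eqref{A0} are at distance at least $\nu/C$ from each other. On small circles of radius comparable to $\nu$ around them, the resolvent of \eqref{A0} is $O(1/\nu)$. By \eqref{near}, the eigenvalues of $A_{[0]}$ are therefore within $o(\nu)$ of those of \eqref{A0}, and the corresponding Riesz projectors differ by $o(1)$. In the non-elliptic case \eqref{A0} has a conjugate pair of eigenvalues with $|\Im\mu|\ge\nu/C$, and exponential growth follows.

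Let now $I$ be elliptic and $m$ irrational. By Lemma~\ref{lExp}\,iii), each class consists of one exponent $\al$. If $\al$ is normal, the form $\br{\Sigma\cdot,\cdot}$ is definite on the range of $\Pi_\al$. This is clear for $\al=(\la,S/\la)$. If $\al=(0,\mu)$, then by Lemma~\ref{lIrr} the function $\mu$ determines $P_q$, and hence $F_q$. So the range is an orthogonal sum of copies of one eigenline. The form does not vanish on this line, because the eigenvalue is real and simple.

Definiteness passes to the nearby spectral subspaces of $A$. So $e^{\ii tA}$ is bounded on each of them, and it is isometric on the blocks with $N\ne0$.

There remains the spectral subspace $\mathcal T$ close to the tangential one. It has dimension $2n$, contains $\ker A$, and the form is non-degenerate on it. Let $z_j$ be the vector corresponding to $v=\p_{\theta_j}U$. Then $w_j=\Phi^{-1}z_j$ solves $(\D-A)w_j=0$. By \eqref{Mel} with $N'=*$, the $w_j$ are constant vectors in $\ker A$, and they are linearly independent. With $\dot U=\Omega\cdot\p_\theta U$, the constant $\br{\Sigma w_i,w_j}$ is a multiple of
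$$\int_{\T^d}\big(\p_{\theta_i}\dot U\,\p_{\theta_j}U-\p_{\theta_i}U\,\p_{\theta_j}\dot U\big)\,dx .$$
This function has zero mean in $\theta$, so the constant is zero. Thus the span of the $w_j$ is its own orthogonal complement in $\mathcal T$. Since $A$ is symmetric, $A\mathcal T$ lies in this span, and $A^2=0$ on $\mathcal T$. This proves iv). \qed

\subsection{Proof of Theorem \ref{tNo}}
Take a non-trivial resonance with $b_i=a_{j_i}$ for $i\le3$, and put $k^*=\sum_{i\le3}\s_ie_{j_i}$. No two of its terms cancel, since otherwise the resonance would be trivial. So $|k^*|_1=3$ and $(k^*\cdot\om)^2=\la_{\pi k^*}^2$.

Let $\nu=|I|$, so that $\rho_j\asymp1$ with constants depending on $c_*$. Suppose that $u=\e U$ is a solution with $\sup|U-U_*|\le c$. The coefficient of the $k$-th wave in the equation is
$$\big(\la_{\pi k}^2-(k\cdot\Omega)^2\big)\hat U(k)+\nu\big(4\widehat{U_*^3}(k)+O(c+\e)\big)=0 .$$
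For $k=e_j$ we have $|\hat U(k)|\asymp1$, so $\Omega_j=\om_j+O(\nu)$. For $k=k^*$ the first factor is therefore $O(\nu)$, while $\hat U(k^*)=O(c)$. Hence $\widehat{U_*^3}(k^*)=O(c+\e)$. But this coefficient is a positive constant times $\sqrt{\rho_{j_1}\rho_{j_2}\rho_{j_3}}$. For small $c$ this is a contradiction. \qed

\appendix
\section{Examples}
\noindent{\bf Stable tori.} If $d=1$ or $n=1$, then $|F_q|\le1$ for $q\ne0$, and all actions are elliptic. In general, all actions in an open cone $I_1\gg I_2\gg\dots\gg I_n$ are elliptic. Indeed, setting the last variable $y_j$ in \eqref{Pq} to zero gives $\mu$ times the polynomial in the other variables, and the latter does not vanish at $\mu=0$. So by induction all roots are real and simple. For irrational $m$, the linearly stable tori thus have positive density.

\smallskip\noindent{\bf Unstable tori.} Take the set $\A=\{(0,1),(1,-1)\}$ considered in \cite{EGK}, and $q=(0,-2)$. Then $F_q=\{(+1,1),(-1,2)\}$. The discriminant $\rho_1^2-14\rho_1\rho_2+\rho_2^2$ is negative near $\rho_1=\rho_2$. So for every $m\notin\Cc$ the unstable tori have positive density.

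\smallskip\noindent{\bf Tori which do not persist.} For $d=1$ and $m=9/7$ we have $(\la_0,\la_1,\la_2)=(3,4,11)/\sqrt7$. So $\la_0+2\la_1=\la_2$, and Theorem~\ref{tNo} applies to $\A=\{0,1\}$. For $d=2$ and $m=2$ we have $2\la_{(1,0)}+\la_{(0,1)}=\la_{(2,1)}$, and it applies to $\A=\{(1,0),(2,1)\}$.

\begin{thebibliography}{99}
\bibitem{BBi} M. Berti, L. Biasco, Branching of Cantor manifolds of elliptic tori and applications to PDEs, \emph{Comm. Math. Phys.} 305 (2011).
\bibitem{BB} M. Berti, P. Bolle, \emph{Quasi-periodic solutions of nonlinear wave equations on the $d$-dimensional torus}, EMS, 2020.
\bibitem{BK} A. Bobenko, S. Kuksin, The nonlinear Klein--Gordon equation on an interval as a perturbed Sine--Gordon equation, \emph{Comment. Math. Helv.} 70 (1995).
\bibitem{B} J. Bourgain, Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations, \emph{Ann. of Math.} 148 (1998).
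\bibitem{E} L. H. Eliasson, Almost reducibility of linear quasi-periodic systems, \emph{Proc. Sympos. Pure Math.} 69 (2001).
\bibitem{EGK} L. H. Eliasson, B. Gr\'ebert, S. B. Kuksin, KAM for the nonlinear beam equation, \emph{Geom. Funct. Anal.} 26 (2016), 1588--1715; arXiv:1604.01657.
\bibitem{EK} L. H. Eliasson, S. B. Kuksin, KAM for the nonlinear Schr\"odinger equation, \emph{Ann. of Math.} 172 (2010).
\bibitem{GY} J. Geng, J. You, KAM tori for higher dimensional beam equations with constant potentials, \emph{Nonlinearity} 19 (2006).
\bibitem{GP} B. Gr\'ebert, E. Paturel, KAM for the Klein Gordon equation on $\mathbb S^d$, \emph{Boll. Unione Mat. Ital.} 9 (2016).
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{K} S. B. Kuksin, \emph{Nearly integrable infinite-dimensional Hamiltonian systems}, Lecture Notes in Math. 1556, Springer, 1993.
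\bibitem{KP} S. B. Kuksin, J. P\"oschel, Invariant Cantor manifolds of quasi-periodic oscillations for a nonlinear Schr\"odinger equation, \emph{Ann. of Math.} 143 (1996).
\bibitem{M} J. Moser, Convergent series expansions for quasi-periodic motions, \emph{Math. Ann.} 169 (1967).
\bibitem{PR} A. Parusi\'nski, A. Rainer, Optimal Sobolev regularity of roots of polynomials, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018); arXiv:1506.01512.
\bibitem{P} J. P\"oschel, Quasi-periodic solutions for a nonlinear wave equation, \emph{Comment. Math. Helv.} 71 (1996).
\bibitem{PP} C. Procesi, M. Procesi, A KAM algorithm for the resonant non-linear Schr\"odinger equation, \emph{Adv. Math.} 272 (2015).
\bibitem{W} W.-M. Wang, Energy supercritical nonlinear Schr\"odinger equations: quasiperiodic solutions, \emph{Duke Math. J.} 165 (2016).
\end{thebibliography}

\end{document}
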